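# A short proof that the moduli space of cubic surfaces is a ball quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgachev, van Geemen and Kondō proved that periods of K3 surfaces identify the moduli space of nodal cubic surfaces with an arithmetic quotient of the complex 4-ball, compatibly with markings and lines. We give a short proof that uses no Torelli theorem, no surjectivity theorem for a period map, and no determination of the monodromy group. The compactified period map is finite for a formal reason, and its degree can be read off at Cayley's four-nodal cubic.

## 1. Introduction

Put $\zeta=e^{2\pi i/3}$, $\mathcal E=\mathbb Z[\zeta]$ and $\theta=\sqrt{-3}$. Let $\Lambda=\mathcal E^{1,4}$ be the module $\mathcal E^5$ with the Hermitian form
$$h(z,z)=|z_0|^2-|z_1|^2-\dots-|z_4|^2 .$$
Let $\mathbb B$ be the ball of positive lines in $\Lambda\otimes_{\mathcal E}\mathbb C$, and set
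$$\Gamma=U(\Lambda),\qquad V=\Lambda/\theta\Lambda\cong\mathbb F_3^5,\qquad \Gamma_\theta=\ker(\Gamma\to O(V)).$$
A *root* is a vector $r\in\Lambda$ with $h(r,r)=-1$. Its *mirror* is $r^\perp\cap\mathbb B$, and $\mathcal H$ is the union of the mirrors. In the notation of [DGK], the lattice $(\Lambda,2\operatorname{Re}h)$ is $A_2(-1)\oplus A_2^4$, and the K3 moduli spaces $\mathcal K3_{M,\rho}$ and $\mathcal K3^m_{M,\rho}$ are $\mathbb B/\Gamma$ and $\mathbb B/\Gamma_\theta$.

Let $\mathcal M_0\subset\mathcal M\subset\overline{\mathcal M}$ be the moduli spaces of smooth, at worst nodal, and semistable cubic surfaces. The moduli space $\mathcal N_0$ of marked smooth cubics is a Galois cover of $\mathcal M_0$ with group $W=W(E_6)$. Let $\mathcal N\subset\overline{\mathcal N}$ be the normalizations of $\mathcal M\subset\overline{\mathcal M}$ in its function field. As in [DGK], $\mathcal N$ is the moduli space of marked nodal cubics, and $\mathcal N/W(D_5)$ is that of nodal cubics with a line.

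To $S\in\mathcal M$, [DGK] attach a K3 surface $X_S$, whose definition is recalled in §2.

**Theorem.**

1. *The period of $X_S$ defines an isomorphism $\mathcal P:\mathcal M\to\mathbb B/\Gamma$. It extends to an isomorphism of $\overline{\mathcal M}$ with the Baily–Borel compactification $(\mathbb B/\Gamma)^*$.*
2. *A cubic has exactly $k$ nodes if and only if its period lies on exactly $k$ mirrors. In particular $\mathcal M_0\cong(\mathbb B\setminus\mathcal H)/\Gamma$.*
3. *The marked period map gives isomorphisms*
$$\mathcal N_0\cong(\mathbb B\setminus\mathcal H)/\Gamma_\theta,\qquad \mathcal N\cong\mathbb B/\Gamma_\theta,\qquad \overline{\mathcal N}\cong(\mathbb B/\Gamma_\theta)^*,$$
*equivariant for $W\cong O(V)/\{\pm1\}$. Hence $\mathcal N/W(D_5)\cong\mathbb B/\Gamma'$, where $\Gamma'\subset\Gamma$ is the preimage of $W(D_5)$.*
4. *The divisor $\mathcal H/\Gamma_\theta$ has 36 components, and $\Gamma_\theta$ has 40 cusps. The group $W$ permutes each set transitively.*

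### Earlier proofs

The uniformization is due to Allcock, Carlson and Toledo [ACT], who used cubic threefolds; see also the exposition [Be]. Their proof uses the Clemens–Griffiths Torelli theorem, a determination of the monodromy group, and the Deligne–Mostow theorem on the nodal divisor.

The K3 version above is the main result of [DGK] (Theorems 7.2, 9.1 and 9.3 of the arXiv version). Its proof uses the global Torelli theorem and the surjectivity of the period map for K3 surfaces. It reconstructs the cubic from the fixed locus of an automorphism, and it treats nineteen types of pairs (cubic, line).

Doran [Dor] relates the quotient of [ACT] to a Deligne–Mostow quotient. Looijenga [Lo] deduces the uniformization from the Torelli theorem and the description of the period image for cubic fourfolds. Toledo [To] announced a proof that inverts the period map with theta functions.

### What is new

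The theorem is known; the contribution is the proof. It has three simplifications.

* Nodal cubics are treated in a single case, by choosing a line through a node (§3).
* Injectivity, surjectivity and the determination of the monodromy group are replaced by finiteness and one inequality, $6^4\cdot24\ge 6^4\cdot 24\cdot\deg\mathcal P$ (§4).
* The marked statement then follows by comparing the degrees of two covers (§5).

The two models of $X_S$ and Lemma 1 come from [DGK, §4] and are reproved here. Computing the degree of a period map on one fibre is an old idea. Friedman [Fr] used it for K3 surfaces, and Looijenga and Swierstra [LS] suggested it for cubic threefolds. Both work at the boundary, whereas we use an interior point. The period of the Cayley cubic was deduced from the uniformization in [CT]; here the implication is reversed.

### Standard facts used

Besides the basic Hodge theory of K3 surfaces, we use the following.

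**(F1)** The variety $\overline{\mathcal M}$ is a normal projective fourfold. The stable cubics are those with at worst nodes. The set $\overline{\mathcal M}\setminus\mathcal M$ is one point $\infty$, represented by the closed orbit of $z_0z_1z_2+z_3^3$ (Hilbert; see [ACT, (3.1)]). If a nonzero form $F$ has closed orbit, every sequence in $\overline{\mathcal M}$ tending to $[F]$ is represented by forms tending to $F$. This last assertion is a standard consequence of [KN].

**(F2)** A nodal cubic has finitely many lines, and so does $z_0z_1z_2+z_3^3=0$. On a smooth cubic, any two lines are skew to a common third. A marking is equivalent to an ordered pair of skew lines with an ordering of their five transversals. The space $\mathcal N_0$ is smooth and connected, and $|W|=51840$. See [Dol, Ch. 9].

**(F3)** A family of surfaces with rational double points has a simultaneous minimal resolution, locally on the base and after a finite surjective base change (Brieskorn; see [Ar]). For the family $uv=w^3-s^3$ no base change is needed.

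**(F4)** An arithmetic ball quotient becomes a normal projective variety after adding finitely many cusps, and subgroups of finite index give finite morphisms [BB].

**(F5)** Degrees of finite maps between irreducible germs of equal dimension multiply. A finite germ $(\mathbb C^n,0)\to(\mathbb C^n,0)$ whose components vanish to order at least $d$ has degree at least $d^n$ [Fu, §12.4].

## 2. The period map

Use coordinates $x=(x_0,x_1)$ and $y=(y_0,y_1)$ on $\mathbb P^3$. Put $l=\{y=0\}$, $m=\{x=0\}$ and $t=y_1/y_0$. A cubic form vanishing on $l$ has degree at most two in $x$, so
$$F=(x_0,x_1,1)\,G(y)\,(x_0,x_1,1)^{\mathsf T}$$
with $G$ symmetric. Let $d_5=\det G$, and let $d_2$ be the upper left $2\times2$ minor. These are binary forms of degrees 5 and 2. Define the Weierstrass fibration
$$Y_F:\quad \eta^2=\xi^3+b(y),\qquad b=-d_5^2d_2,$$
with the automorphism $\sigma:\xi\mapsto\zeta\xi$. A substitution $x\mapsto Px+P'y$ multiplies $d_2$ and $d_5$ by $(\det P)^2$. So, up to isomorphism, $(Y_F,\sigma)$ depends only on $S=\{F=0\}$ and $l$.

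The surface $X_S$ of [DGK] is the minimal resolution of $Y_F$. If $S$ is singular, we always take $l$ through a node.

For the rest of this section, let $S$ contain both $l$ and $m$. Then $F=A+B$, with $A$ and $B$ of bidegrees $(2,1)$ and $(1,2)$ in $(x,y)$. The points $A=B=0$ of $\mathbb P^1\times\mathbb P^1$ are the transversals of $l$ and $m$ on $S$.

The surface $S$ is smooth exactly when the curves $A=0$ and $B=0$ are smooth and transverse. Indeed, singular points on $l$ or $m$ correspond to reducibility of $A$ or $B$. At a singular point elsewhere, Euler's relations give $2A+B=A+2B=0$, so the curves meet non-transversally. Conversely, a tangency gives a singular point after rescaling $x$.

Assume that $S$ is smooth. The triple cover
$$w^3=AB$$
of $\mathbb P^1\times\mathbb P^1$ has trivial canonical bundle, irregularity zero, and five $A_2$ points. Its minimal resolution $X$ is therefore a K3 surface. The automorphism $\sigma:w\mapsto\zeta w$ multiplies its holomorphic 2-form $\Omega$ by $\zeta$.

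**Lemma 1.** *The pair $(X,\sigma)$ is isomorphic to $(X_S,\sigma)$ and depends only on $S$.*

*Proof.* Over $\mathbb C(t)$, make a linear change of $x$ of determinant one so that $B=2x_1$. Write $A=\alpha x_0^2+2\beta x_0x_1+\gamma x_1^2$. Then $d_5=-\alpha$ and $d_2=\alpha\gamma-\beta^2$. Setting $x_1=1$ and rescaling $w$, the cover becomes $w^3=A$. The functions $\xi=\alpha w$ and $\eta=\alpha(\alpha x_0+\beta)$ satisfy
$$\xi^3=\eta^2+d_5^2d_2 .$$
Thus $X$ is equivariantly birational to $Y_F$. No root of $b$ has multiplicity six or more, since $Y_F$ would then be ruled. So $Y_F$ has only rational double points, and $X$ is its minimal resolution.

It follows that $(X,\sigma)$ does not depend on $m$. By symmetry and (F2), it does not depend on $l$ either. ∎

Let $\mathcal U$ be the space of smooth forms $A+B$ with an ordering of the five points $A=B=0$. It is a bundle over $\mathcal N_0$ whose fibres are orbits of $GL_2\times GL_2$, so it is connected. The surfaces $X$ form a smooth family over $\mathcal U$.

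Let $f$ be the fibre class of $X\to\mathbb P^1_y$. Let $R$ be the ramification curve over $B=0$; it is the zero section. Let $E_i,E_i'$ be the exceptional curves over the $i$th point, with $E_i'$ meeting $R$. These classes span the lattice
$$M=\langle f,R\rangle\oplus\bigoplus_{i=1}^5\langle E_i,\ f-E_i-E_i'\rangle\cong U\oplus A_2^5 .$$
It is fixed by $\sigma$. The invariant part of $H^2(X,\mathbb Q)$ has dimension $b_2(\mathbb P^1\times\mathbb P^1)+10=12$. Hence
$$T:=M^\perp=\ker(1+\sigma+\sigma^2)\subset H^2(X,\mathbb Z)$$
is an $\mathcal E$-module of rank five, with $\zeta$ acting as $\sigma^*$. Let $h$ be the Hermitian form on $T$ such that $2\operatorname{Re}h$ is the intersection form. It has signature $(1,4)$.

**Lemma 2.** *The form $h$ is $\mathcal E$-valued and unimodular. The monodromy over $\mathcal U$ is trivial on $T/\theta T$.*

*Proof.* The primitive closure of $M$ defines a subspace of $M^*/M=\mathbb F_3^5$ that is totally isotropic for the dot product. It is invariant under permutations of the coordinates, because $\mathcal U$ is connected. A nonzero isotropic vector has exactly three nonzero entries. Exchanging one of them with a zero entry gives a vector whose product with the original is $2$. So the subspace is zero, and $M$ is primitive.

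Therefore $T^*/T\cong M^*/M$. This group has order $3^5$, and both $\sigma$ and the monodromy act trivially on it. So $\theta T^*=(1-\zeta)T^*\subset T$, and comparing indices gives $\theta T^*=T$. Since $(\theta)$ is the different of $\mathcal E$, the lattice $\theta T^*$ is the Hermitian dual of $T$. This proves unimodularity, and it identifies $T/\theta T$ with $T^*/T$. ∎

Until Lemma 5, let $\Lambda$ denote the lattice $T$ at a base point of $\mathcal U$. That lemma will show that it is $\mathcal E^{1,4}$.

Projection identifies $T\otimes\mathbb R$ with the $\zeta$-eigenspace of $\sigma^*$ in $H^2(X,\mathbb C)$. Under this identification,
$$h(\Omega,r)=\int_r\Omega\quad(r\in T),\qquad h(\Omega,\Omega)=\int_X\Omega\wedge\overline\Omega>0 .$$
By Lemma 2, parallel transport of $[\Omega]$ gives a holomorphic map $\mathcal U\to\mathbb B/\Gamma_\theta$. By Lemma 1, its image in $\mathbb B/\Gamma$ depends only on $S$. In particular, the map is constant on the connected fibres of $\mathcal U\to\mathcal N_0$. We obtain compatible holomorphic maps
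$$\mathcal P^m:\mathcal N_0\to\mathbb B/\Gamma_\theta,\qquad \mathcal P:\mathcal M_0\to\mathbb B/\Gamma .$$

The period of a smooth cubic lies on no mirror. Otherwise $T$ would contain a divisor class $r$ with $r^2=-2$. By Riemann–Roch, $r$ or $-r$ would be effective, contradicting $r+\sigma r+\sigma^2r=0$.

## 3. Extension to singular cubics

**Proposition 3.** *The map $\mathcal P$ extends to a morphism $\overline{\mathcal M}\to(\mathbb B/\Gamma)^*$. It sends $\infty$ to a cusp. It sends a cubic $S$ with $k$ nodes to the period of $X_S$, which lies on exactly $k$ mirrors.*

*Proof.* Since $\overline{\mathcal M}$ is normal and projective, $\mathcal P$ extends to a morphism as soon as it has a limit at each point of $\overline{\mathcal M}\setminus\mathcal M_0$. This follows from the theorems of Riemann and Chow.

Represent such a point by a form $F$ with closed orbit that vanishes on $l$. A sequence of smooth cubics $S_n$ tending to it has equations $F_n\to F$, by (F1). By (F2), the line $l$ is an isolated zero of a section of a rank four bundle on the four-dimensional Grassmannian. It therefore persists under perturbation of $F$. After coordinate changes tending to the identity, all $F_n$ vanish on $l$. Their binary forms then satisfy $b_n\to b$.

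*Step 1: the K3 surface of a nodal cubic.* Let $S$ have $k\ge1$ nodes, one of them on $l$. In suitable coordinates,
$$F=2x_1Q+K,\qquad Q=x_0y_0-y_1^2,\qquad K=a_1x_0^2+2a_2x_0+a_3,$$
where $a_i$ is a form of degree $i$ in $y$. The restriction of $K(x_0,y_0,y_1)$ to the conic $Q=0$ is the sextic
$$g=K(y_1^2,\,y_0^2,\,y_0y_1)=y_0\,(a_1y_1^4+2a_2y_0y_1^2+a_3y_0^2).$$
On the other hand,
$$G=\begin{pmatrix}a_1&y_0&a_2\\ y_0&0&-y_1^2\\ a_2&-y_1^2&a_3\end{pmatrix},\qquad d_2=-y_0^2,\qquad y_0d_5=-g .$$
Hence $b=g^2$.

The other singular points of $S$ lie over the conic. There $F$ has the local form $Q\cdot x_1'+g(t)$, after a shift and rescaling of $x_1$. So a root of $g$ of multiplicity $n\ge2$ gives one singular point, of type $A_{n-1}$. Thus $g$ has $k-1$ double roots and $8-2k$ simple roots. Consequently $Y_F$ has $k-1$ points of type $E_6$ and $8-2k$ points of type $A_2$, and $X_S$ is a K3 surface.

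*Step 2: the limit.* Apply (F3) to the surfaces $Y_{F'}$, where $F'$ is near $F$ and vanishes on $l$. We get a smooth family of K3 surfaces over a contractible normal base $D$, with central fibre $X_S$. Its second cohomology is constant, and so are the classes $f$ and $R$.

Over a dense Zariski open subset of $D$, the cubics are smooth and the surfaces $Y_{F'}$ are equisingular. There $\sigma$ acts on the resolved family. This subset is connected, so $\sigma^*$, $M$ and $T$ are constant on it. By continuity, $M\subset\operatorname{Pic}X_S$, and the periods define a holomorphic map $D\to\mathbb B$ that lifts $\mathcal P$ wherever the cubic is smooth. Hence $\mathcal P(S_n)$ tends to the period of $X_S$.

*Step 3: counting mirrors.* Let $\Phi$ be the set of $(-2)$-classes in $\operatorname{Pic}X_S$ orthogonal to $f$ and $R$. By Riemann–Roch, each is effective up to sign, so it is supported on fibre components disjoint from $R$. These are the exceptional curves of $X_S\to Y_F$. Thus $\Phi$ is a root system of type $A_2^{8-2k}E_6^{k-1}$, which has rank $10+2k$.

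The roots whose mirrors contain the period are the elements of $\Phi$ orthogonal to the subsystem $A_2^5\subset M$. The roots of $E_6$ orthogonal to any $A_2$ form a system $A_2^2$. So taking the orthogonal complements of the five copies of $A_2$ in turn lowers the rank by exactly two each time. The roots in question therefore span a lattice of rank $2k$.

If two distinct mirrors $r^\perp$ and $r'^\perp$ meet in $\mathbb B$, then $r$ and $r'$ span a negative definite space. Hence $|h(r,r')|<1$, which forces $h(r,r')=0$. So the roots of $j$ mirrors through a point span a lattice of rank $2j$ over $\mathbb Z$. We conclude that $j=k$.

*Step 4: the cusp.* Take $F=2x_0x_1y_0+y_1^3$. Then $b=y_0^6y_1^6$, which is $t^6$ in the chart $y_0=1$. For large $n$, the polynomial $b_n$ has a sixth root $\beta_n\to t$ on the annulus $\frac12<|t|<2$. There the substitution $(\xi,\eta)=(\beta_n^2\xi',\beta_n^3\eta')$ trivializes the fibration, with fibre $C:\eta'^2=\xi'^3+1$, and
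$$\Omega_n=\frac{d\xi\wedge dt}{\eta}=\frac{d\xi'}{\eta'}\wedge\frac{dt}{\beta_n}.$$

Fix a loop $c$ with nonzero class in $H_1(C)$, and let $e_n$ be the class of the torus $c\times\{|t|=1\}$. It lies in $T$, because $1+\sigma+\sigma^2$ kills $H_1(C)$. It is isotropic, because the circle can be moved off itself. Moreover,
$$h(\Omega_n,e_n)\to2\pi i\int_c\frac{d\xi'}{\eta'}\ne0,\qquad h(\Omega_n,\Omega_n)=\text{const}\cdot\int_{\mathbb C}|b_n|^{-1/3}\to\infty .$$
The second limit follows from Fatou's lemma, since $\int_{\mathbb C}|t|^{-2}=\infty$.

For $[z]\in\mathbb B$, the form
$$v\longmapsto \frac{2|h(z,v)|^2}{h(z,z)}-h(v,v)$$
is positive definite. Its minimum on $\Lambda\setminus\{0\}$ is a positive continuous function on $\mathbb B/\Gamma$. Taking $v=e_n$ shows that this function tends to zero along $\mathcal P(S_n)$. So $\mathcal P(S_n)$ leaves every compact subset of $\mathbb B/\Gamma$.

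By normality, $\infty$ has arbitrarily small neighbourhoods whose intersection with $\mathcal M_0$ is connected. As there are finitely many cusps, $\mathcal P$ tends to a single one. ∎

The sextic $g$ determines $S$, since adding a multiple of $Q$ to $K$ only shifts $x_1$. This has two consequences. The locus of cubics with $k$ nodes is irreducible. Also, there is only one cubic with four nodes, because sextics with three double roots are all equivalent. It is the **Cayley cubic**
$$F_0=x_0x_1(y_0+y_1)+y_0y_1(x_0+x_1).$$
Its equation is the third elementary symmetric function of the four coordinates.

## 4. The period map has degree one

**Lemma 4.** *The morphism $\mathcal P:\overline{\mathcal M}\to(\mathbb B/\Gamma)^*$ is finite and surjective.*

*Proof.* Let $p$ be a point of the image, and let $H$ be a hyperplane section that misses $p$. By Proposition 3, $\mathcal P$ is not constant, so its image meets $H$. The semistable forms mapping to $H$ thus form a nonempty hypersurface. The equation $I$ of its closure is an invariant of positive degree, because $SL_4$ has no nontrivial characters.

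The fibre $\mathcal P^{-1}(p)$ is a complete subvariety of the affine variety $\{I\neq0\}\subset\overline{\mathcal M}$, so it is finite. Surjectivity follows, since source and target are irreducible of dimension four. ∎

Now deform the Cayley cubic, with $s$ in a small polydisc in $\mathbb C^4$:
$$F_s=F_0+s_1^3\,x_0^2y_0+s_2^3\,x_1^2y_0+s_3^3\,y_0^2x_0+s_4^3\,y_1^2x_0 .$$

**Lemma 5.** *We have $\Lambda\cong\mathcal E^{1,4}$. The map $s\mapsto\mathcal P([F_s])$ lifts to an isomorphism of germs $(\mathbb C^4,0)\to(\mathbb B,p_0)$, where $p_0=(1:0:0:0:0)$.*

*Proof.* Write $F_s=A+B$, and consider the triple covers $w^3=AB$. At $s=0$, the branch curve is a grid of $3+3$ rulings, with nine nodes. Five are transverse intersections of $A=0$ with $B=0$, and these persist for small $s$. The other four are the two nodes of $A=0$ and the two nodes of $B=0$.

At the node $x_1=y_0+y_1=0$, use the chart $x_0=y_0=1$. There $B$ is a unit, and
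$$A=uv+s_1^3,\qquad u=x_1,\quad v=1+y_1+s_2^3x_1 .$$
The other three nodes are symmetric to this one. After dividing $w$ by a unit, the cover near the $i$th node is
$$uv=w^3-s_i^3,\qquad \Omega_s=\varphi_i\,\frac{du}{u}\wedge dw,$$
where $\varphi_i$ is holomorphic and $\varphi_i(0)\neq0$.

By (F3), the resolved covers form a smooth family over the polydisc, so their cohomology is constant. On the connected set $s_1s_2s_3s_4\ne0$ the cubic is smooth, and $\sigma^*$ and $T$ are constant. By continuity, $s\mapsto[\Omega_s]$ is a holomorphic map from the polydisc to $\mathbb B$ that lifts $\mathcal P([F_s])$.

Let $r_i$ be the usual vanishing sphere: the locus $|u|=|v|$ over the segment from $w=s_i$ to $w=\zeta s_i$. Its self-intersection is $-2$. The cycle $r_i+\sigma r_i+\sigma^2r_i$ bounds the locus $|u|=|v|$ over the triangle with vertices $s_i,\zeta s_i,\zeta^2s_i$. So $r_i$ is a root of $T$.

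The four roots are $h$-orthogonal, because they lie in disjoint $\sigma$-invariant neighbourhoods. By Lemma 2, their orthogonal complement is unimodular and positive of rank one. It is therefore generated by a vector $r_0$ of norm $1$, and the basis $r_0,\dots,r_4$ identifies $\Lambda$ with $\mathcal E^{1,4}$.

Integrating first over the circles and then over the segment gives, as $s\to 0$,
$$h(\Omega_s,r_i)=\pm2\pi\sqrt{-1}\,(\zeta-1)\,s_i\,\bigl(\varphi_i(0)+o(1)\bigr),\qquad i=1,\dots,4 .$$
Hence $[\Omega_0]=p_0$, and the ball coordinates $h(\Omega_s,r_i)/h(\Omega_s,r_0)$ have an invertible diagonal Jacobian matrix at $s=0$. ∎

**Proof of parts 1 and 2 of the Theorem.** The point $p_0$ lies on four mirrors. By §3, the Cayley cubic is the only point of $\overline{\mathcal M}$ above $[p_0]$. So $\deg\mathcal P$ equals the local degree of $\mathcal P$ at $[F_0]$.

The stabilizer of $p_0$ in $\Gamma$ acts on $\mathbb B$ through the monomial group $\mu_6^4\rtimes S_4$. By Lemma 5, the germ $s\mapsto\mathcal P([F_s])$ is therefore finite of degree $6^4\cdot24$. We now factor this germ.

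Let $L$ be the 16-dimensional space of cubic forms with no terms $x_0^3,x_1^3,y_0^3,y_1^3$. The partial derivatives of $F_0$ contain no squares, so $L$ contains the tangent space to the orbit $GL_4\cdot F_0$. As $F_0$ is stable, that tangent space has dimension 16 and equals $L$. By the inverse function theorem, every form near $F_0$ is uniquely
$$\gamma\cdot(F_0+\tau_1x_0^3+\tau_2x_1^3+\tau_3y_0^3+\tau_4y_1^3),$$
with $(\gamma,\tau)\in GL_4\times\mathbb C^4$ near $(1,0)$. The differential of $\tau$ at $F_0$ vanishes on $L$. Since $F_s-F_0$ lies in $L$ and is $O(|s|^3)$, we get
$$\tau(F_s)=O(|s|^6).$$

Our germ thus factors as
$$(\mathbb C^4_s,0)\longrightarrow(\mathbb C^4_\tau,0)\longrightarrow(\mathcal M,[F_0])\xrightarrow{\ \mathcal P\ }(\mathbb B/\Gamma,[p_0]).$$
The composite is finite and all four germs are irreducible of dimension four. So the first map is finite, hence surjective, and then the second is finite too.

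The first map has degree at least $6^4$, by (F5). The second has degree at least $24$, because $F_0$ is symmetric and so the map is invariant under permutations of the $\tau_i$. Therefore
$$6^4\cdot24\ \ge\ 6^4\cdot24\cdot\deg\mathcal P .$$
So $\deg\mathcal P=1$. A finite birational morphism onto a normal variety is an isomorphism. Together with Proposition 3, this proves parts 1 and 2. ∎

## 5. Markings, lines and boundary components

For $0\le n\le4$, reduction modulo $\theta$ maps $U(\mathcal E^{1,n})$ onto the orthogonal group of $\mathcal E^{1,n}/\theta\mathcal E^{1,n}$. To see this, recall that the orthogonal group is generated by reflections in anisotropic vectors. Lift such a vector to one with entries $0,\pm1$. The lift has norm $1$, $-1$ or $-2$, unless it is $(0,\pm1,\pm1,\pm1,\pm1)$. In that case, replacing $0$ by $\theta$ gives norm $-1$. Reflections in vectors of these norms preserve the lattice.

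Consequently $(\mathbb B/\Gamma_\theta)^*\to(\mathbb B/\Gamma)^*$ is Galois with group $O(V)/\{\pm1\}$, whose order is
$$3^4(3^2-1)(3^4-1)=51840=|W|.$$

**Proof of part 3.** Identify $\overline{\mathcal M}$ with $(\mathbb B/\Gamma)^*$. Over a dense Zariski open subset, $\mathcal P^m$ is a map between connected unramified covers of the same degree, so it is an isomorphism there. Both $\overline{\mathcal N}$ and $(\mathbb B/\Gamma_\theta)^*$ are normal and finite over $\overline{\mathcal M}$. The isomorphism therefore extends to them. By parts 1 and 2, it restricts to the other two isomorphisms in the statement.

An isomorphism of Galois covers is equivariant for the induced isomorphism of Galois groups, here $W\cong O(V)/\{\pm1\}$. Every automorphism of $W(E_6)$ is inner. So, after changing the identification $T\cong\Lambda$ by an element of $\Gamma$, this is the classical isomorphism used in [DGK]. Dividing by $W(D_5)$ gives the statement for lines. ∎

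**Proof of part 4.** The nodal divisor in $\mathcal M$ is irreducible, so by part 2 the group $\Gamma$ is transitive on mirrors. The stabilizer $U(\mathcal E^{1,3})\times\mu_6$ of the mirror $z_4=0$ maps onto the stabilizer in $O(V)$ of the last coordinate axis. By Witt's theorem, the $\Gamma_\theta$-orbits of mirrors thus correspond to the lines in $V$ spanned by vectors of norm $-1$. There are 36 such lines, and they form one orbit.

By part 1, $\Gamma$ has one cusp, represented by $e=(1,1,0,0,0)$. The stabilizer in $O(V)$ of the reduction of $e$ is $\mathbb F_3^3\rtimes O_3(\mathbb F_3)$. It is generated by the reflections in anisotropic vectors of the form $(a,a,*,*,*)$, and the lifts chosen above fix $e$. So the cusps of $\Gamma_\theta$ correspond to the isotropic lines of $V$. There are 40 such lines, and they form one orbit. ∎

## References

[ACT] D. Allcock, J. Carlson, D. Toledo, *The complex hyperbolic geometry of the moduli space of cubic surfaces*, J. Algebraic Geom. 11 (2002), 659–724.

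[Ar] M. Artin, *Algebraic construction of Brieskorn's resolutions*, J. Algebra 29 (1974), 330–348.

[BB] W. Baily, A. Borel, *Compactification of arithmetic quotients of bounded symmetric domains*, Ann. of Math. 84 (1966), 442–528.

[Be] A. Beauville, *Moduli of cubic surfaces and Hodge theory (after Allcock, Carlson, Toledo)*, Sémin. Congr. 18, Soc. Math. France, 2009.

[CT] J. Carlson, D. Toledo, *Cubic surfaces with special periods*, arXiv:1104.1782.

[DGK] I. Dolgachev, B. van Geemen, S. Kondō, *A complex ball uniformization of the moduli space of cubic surfaces via periods of K3 surfaces*, J. reine angew. Math. 588 (2005), 99–148; arXiv:math/0310342.

[Dol] I. Dolgachev, *Classical Algebraic Geometry*, Cambridge University Press, 2012.

[Dor] B. Doran, *Moduli space of cubic surfaces as ball quotient via hypergeometric functions*, arXiv:math/0404062.

[Fr] R. Friedman, *A new proof of the global Torelli theorem for K3 surfaces*, Ann. of Math. 120 (1984), 237–269.

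[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[KN] G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732, Springer, 1979, 233–243.

[Lo] E. Looijenga, *Fermat varieties and the periods of some hypersurfaces*, arXiv:1005.1733.

[LS] E. Looijenga, R. Swierstra, *The period map for cubic threefolds*, arXiv:math/0608279.

[To] D. Toledo, seminar abstract, Mathematical Institute, Oxford, 20 June 2011, www.maths.ox.ac.uk/node/8814.
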